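\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{rmk}{Remark}

\title{Accelerated Expansion in $f(R)$ Theory with Matter:\\ Optimal Conditions and Solutions without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study cosmological solutions of $f(R)$ theory with matter along which $f'(R)\to\infty$. For Bianchi types I--VIII we prove isotropization when $\limsup f/(f-Rf')<\sqrt3-1$. For decreasing potentials we prove accelerated expansion of the physical metric when this upper limit is less than $1/2$, and we show that $1/2$ is optimal. For collisionless matter we then remove all symmetry assumptions, under a mild lower bound on the slope of the potential. The same conclusions hold for perturbations of the Bianchi solutions, and for long-wavelength data of arbitrary amplitude on any closed orientable three-manifold. No bound on the second or higher derivatives of $f$ is needed.
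\end{abstract}

\section{Introduction}

The observed acceleration of the Universe can be modelled by replacing the scalar curvature $R$ in the gravitational Lagrangian by a function $f(R)$ \cite{carroll}. Such a model is convincing only if acceleration develops from a large class of initial data, including anisotropic and inhomogeneous data containing matter. Statements of this kind are known as cosmic no-hair theorems.

For homogeneous space-times the subject begins with Wald's theorem \cite{Wald}. It was extended to scalar fields by Kitada and Maeda \cite{KM} and Rendall \cite{posmin,slowroll}, to a scalar field with collisionless matter by Lee \cite{Lee}, and to scalar fields coupled to matter by Bieli \cite{Bieli}. MacNay \cite{MacNay} applied this theory to $f(R)$ gravity through the conformally related Einstein frame. She distinguished potentials with a positive minimum from those for which $f'(R)\to\infty$. The second case is our subject, and it is governed by
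$$r_+=\limsup_{f'\to\infty}\frac{f}{f-Rf'} .$$
Acceleration is asserted in \cite{MacNay} for flat isotropic vacuum solutions when $r_+<\sqrt3-1$, and for Bianchi I--VIII solutions with matter when $r_+<0$. The underlying results of \cite{Bieli} give isotropization only for asymptotically flat potentials. It is also known that acceleration in one conformal frame need not imply acceleration in the other \cite{Bahamonde}. For recent work on isotropic models with particular choices of $f$, see \cite{ALM,CS}.

Without symmetry, Ringstr\"om proved future stability for a scalar field near a non-degenerate positive minimum \cite{Rin08}, also in the presence of minimally coupled collisionless matter \cite{Rin13}. Alho, Mena and Valiente Kroon \cite{AMV} treated potentials for which $V$ and $V''$ have positive limits. For potentials tending to zero, the published results known to us require an exact exponential, with no other matter \cite{HR,Rin09,Bernhardt} or with a Maxwell field \cite{LI}.

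Our main result, Theorem \ref{large}, is a no-hair theorem without symmetry for general $f$ with collisionless matter, in the whole range $r_+<\sqrt3-1$. We also find the optimal condition for acceleration of the physical metric. The bound $r_+<0$ with matter can be raised to $r_+<1/2$, and no further, even in vacuum. In particular, Theorem 5 of \cite{MacNay} is not correct as stated.

Several tools come from earlier work. We use the symmetric hyperbolic frame equations of Fournodavlos and Smulevici \cite{FS}, applied to a Kaluza--Klein metric. A different Kaluza--Klein lift was used in \cite{HR}. We combine growing high-order energies with low-order ordinary differential equations, as in \cite{FRS}. We take the scalar field as a time function, as in \cite{BO}; see also \cite{AMV}. Here the frame is deliberately not adapted to this time function. As a result, no spatial derivative falls on $f$ and the matter causes no loss of derivatives.

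Section 2 contains the field equations and the assumptions on $f$. Section 3 treats homogeneous solutions with general matter and proves optimality. Section 4 treats solutions without symmetry. We use the signature $(-+++)$ and set $c=8\pi G=1$.

\section{$f(R)$ theory}

\subsection{The field equations and the function $f$}

With $F=f'(R)$, the field equations and their trace are
\begin{equation}\label{FE}
FR_{\alpha\beta}-\tfrac12fg_{\alpha\beta}-\nabla_\alpha\nabla_\beta F+g_{\alpha\beta}\square F=T_{\alpha\beta},\qquad 3\square F=2f-RF+T .
\end{equation}
We assume that $f$ is smooth, that $f''\neq0$, and that $f'$ has range $(F_*,\infty)$ for some $F_*\geq0$. Then $R$ and $f$ are functions of $F$. Define
$$\Lambda=\frac{RF-f}{2F},\qquad r=\frac{f}{f-RF},\qquad s=\frac{1+r}{3}.$$
Since $d(RF-f)/dF=R$, we have
\begin{equation}\label{slope}
\frac{d\ln\Lambda}{d\ln F}=-r=1-3s .
\end{equation}
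The Einstein frame has metric $Fg$, scalar field $\sqrt{3/2}\,\ln F$ and potential $V=\Lambda/F$, with $-V'/V=\sqrt6\,s$.

Let $r_\pm$ and $s_\pm$ be the upper and lower limits of $r$ and $s$ as $F\to\infty$. We use the following conditions.
\begin{itemize}
\item[(f1)] $f-Rf'<0$ and $r_+<\sqrt3-1$. Equivalently, $\Lambda>0$ and $s_+<1/\sqrt3$.
\item[(f2)] $2f-Rf'<0$. Given (f1), this means $s>0$.
\item[(f3)] $F^\delta s\to\infty$ as $F\to\infty$, for every $\delta>0$.
\end{itemize}
\emph{Condition (f1) is assumed throughout.} Conditions (f1) and (f2) are the assumptions on $f$ in Theorem 5 of \cite{MacNay}. Condition (f3) is needed only in the absence of symmetry.

Acceleration will follow from either of the conditions
\begin{itemize}
\item[(A)] $(2-r_+)(4+r_-)>6$, or equivalently $3(1-s_+)(1+s_-)>2$;
\item[(B)] (f2) holds and $r_+<1/2$.
\end{itemize}
Condition (B) implies either (A) or
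\begin{itemize}
\item[(B$'$)] $0<s<1/3$ and $f\geq f_0>0$ for large $F$, with $f_0$ constant.
\end{itemize}
To see this, note that $df/dF=F/f''$, so $f$ is strictly monotone in $F$. If its limit is positive or $+\infty$, then (B$'$) holds. Otherwise there are two possibilities. Either $f$ is eventually negative, so that $r>0$, or $f$ decreases to zero. In the latter case $R>0$, so $RF-f$ increases and $r\to0$. In both cases $r_-\geq0$, and $r_+<1/2$ gives (A).

\subsection{A five-dimensional form of the equations}

The metric $\mathbf g=g+F^2(dy^4)^2$ has Ricci tensor $\mathbf R_{\alpha\beta}=R_{\alpha\beta}-F^{-1}\nabla_\alpha\nabla_\beta F$, $\mathbf R_{\alpha4}=0$ and $\mathbf R_{44}=-F^{-1}\square F$. Here the index $4$ refers to the unit vector $e_4=F^{-1}\partial_{y^4}$. So (\ref{FE}) gives
\begin{equation}\label{5D}
\mathbf R_{\alpha\beta}=(1-s)\Lambda g_{\alpha\beta}+\frac{T_{\alpha\beta}-\frac13Tg_{\alpha\beta}}{F},\qquad \mathbf R_{44}=2s\Lambda-\frac{T}{3F}.
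\end{equation}

Let $e_0$ be the unit tangent to the $g$-geodesics normal to a spacelike hypersurface. Let $e_1,e_2,e_3$ complete it to an orthonormal frame which is parallel along these geodesics. The indices $i,j,l$ run from 1 to 3, and $I,J,L,M$ run from 1 to 4. Put
$$k_{IJ}=\mathbf g(\nabla_{e_I}e_0,e_J),\qquad \gamma_{IJL}=\mathbf g(\nabla_{e_I}e_J,e_L),\qquad \theta=k_{II}.$$
The only non-zero components with an index $4$ are $k_{44}=e_0\ln F$ and $\gamma_{4i4}=-\gamma_{44i}=e_i\ln F$. We write
$$k_{ij}=H\delta_{ij}+\sigma_{ij},\qquad \sigma^2=\tfrac12\sigma_{ij}\sigma_{ij},\qquad k_{44}=2X,\qquad \rho=T_{00},\qquad p=\tfrac13T_{ii},$$
where $\sigma_{ij}$ is trace-free. Thus $\theta=3H+2X$.

We have $[e_0,e_i]=-k_{ij}e_j$, and the Gauss, Codazzi and Ricci equations give (compare \cite{FS})
\begin{gather}
e_0k_{IJ}+\theta k_{IJ}+\mathsf R_{IJ}=\mathbf R_{IJ},\label{keq}\\
e_0\gamma_{IJL}+k_{IM}\gamma_{MJL}=D_Jk_{LI}-D_Lk_{JI},\label{geq}\\
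\theta^2-|k|^2+\mathsf R=2\Lambda+2\rho/F,\qquad D_Mk_{MJ}-e_J\theta=\mathbf R_{0J}.\label{con}
\end{gather}
Here $D$, $\mathsf R_{IJ}$ and $\mathsf R$ are the connection and curvatures of the hypersurfaces of $\mathbf g$ orthogonal to $e_0$. Up to terms quadratic in $\gamma$,
\begin{equation}\label{ric}
\mathsf R_{IJ}=e_M\gamma_{(IJ)M}-e_{(I}\gamma_{|M|J)M},\qquad \mathsf R=-2e_J\gamma_{MJM}.
\end{equation}

\section{Homogeneous solutions with matter}

\subsection{Isotropization and accelerated expansion}

Consider a solution of Bianchi type I--VIII. A dot denotes the derivative with respect to proper time $\tau$, and the scale factor is defined by $\dot a/a=H$ and $a(0)=1$. For these Bianchi types $K=-\frac12\,{}^{(3)}\!R$ is non-negative \cite{Wald}. Of the dominant and strong energy conditions we need only
\begin{equation}\label{EC}
-\rho/3\leq p\leq\rho .
\end{equation}
Set
$$h=H+X,\qquad x=X/h,\qquad N=\ln(aF^{1/2}),\qquad S=\sigma^2+K+\rho/F .$$
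Then $\dot N=h$ and $d\ln F/dN=2x$. The quantity $S$ corresponds to the one used in \cite{KM,posmin,Bieli}. Equations (\ref{keq}) and (\ref{con}) become
\begin{equation}\label{hom}
3h^2=3X^2+\Lambda+S,\qquad \dot h+\theta h=\Lambda+m_1,\qquad \dot X+\theta X=s\Lambda+m_2,
\end{equation}
where
$$m_1=\frac{\rho-p}{2F}+\frac{2K}{3},\qquad m_2=\frac{\rho-3p}{6F}.$$
By (\ref{EC}), we have $0\leq m_1\leq S$ and $-S/3\leq m_2\leq m_1/2$. From (\ref{hom}) and (\ref{slope}) we obtain
\begin{gather}
\frac{\ddot a}{a}=-2hH+(1-s)\Lambda+\frac{\rho}{3F}+\frac{2K}{3}=\frac{f}{6F}+2HX-\frac23\sigma^2-\frac{\rho}{3F},\label{acc}\\
F\frac{d}{d\tau}\frac SF=-2hS-4h\sigma^2-\frac{H(\rho+3p)+2X\rho}{F},\label{Seq}\\
\frac{dx}{dN}=\frac{\Lambda(s-x)+m_2-xm_1}{h^2}.\label{xeq}
\end{gather}

We allow the solution to end in finite proper time, since this happens for some of the standard examples.

\begin{theorem}\label{bianchi}
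Consider a solution of Bianchi type I--VIII on $[0,\tau_+)$, where $\tau_+\leq\infty$, with matter satisfying (\ref{EC}). Suppose that $H>0$ initially and that $F\to\infty$ as $\tau\to\tau_+$. Then $N\to\infty$ and $a\to\infty$, and there is a $\nu>0$, depending only on $f$, such that
\begin{equation}\label{decay}
\frac S\Lambda+\frac{1}{a^2\Lambda}=O(e^{-2\nu N}),\qquad s_-\leq\liminf x\leq\limsup x\leq s_+ .
\end{equation}
In particular, $\sigma^2/H^2$, $K/H^2$ and $\rho/(FH^2)$ tend to zero. If (A) or (B) holds, then $\ddot a>0$ at all late times.
\end{theorem}

\begin{proof}
The constraint can be written as $3H(H+2X)=\Lambda+S>0$. Hence $H$ and $H+2X$ remain positive, so that $h>0$ and $|x|<1$. This gives $F\leq Ce^{2N}$, and therefore $N\to\infty$. Moreover $\dot h-Xh\leq-3X^2$, so $hF^{-1/2}$ is non-increasing.

Choose $\max(s_+,\frac12)<\kappa'<\kappa<1/\sqrt3$ and put $\nu=1-3\kappa^2$. For large $F$ we have $s\leq\kappa'$ and, by (\ref{slope}), $\Lambda\geq cF^{1-3\kappa}$. The quantities $P=a^3FX$ and $Q=a^3Fh$ satisfy
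\begin{equation}\label{PQ}
\dot P=a^3F(s\Lambda+m_2),\qquad \dot Q=a^3F(\Lambda+m_1).
\end{equation}
Thus $P-\kappa'Q$ is eventually non-increasing. On the other hand,
$$\frac{dQ^2}{dN}\geq\frac{2e^{6N}\Lambda}{F}\geq ce^{6(1-\kappa)N},$$
so $Q\to\infty$. It follows that $x=P/Q\leq\kappa$ at late times. Consequently $F\leq Ce^{2\kappa N}$, $a\to\infty$, and $a^2\Lambda=e^{2N}\Lambda/F\geq ce^{2\nu N}$.

Write $x^-=\max(-x,0)$. Equation (\ref{Seq}) gives
\begin{equation}\label{Sineq}
\frac{d}{dN}\frac SF\leq(-2+2x^-)\frac SF .
\end{equation}
For $x\leq\kappa$ we have $-2+2x^-+6\kappa x\leq-2\nu$. Hence $SF^{3\kappa-1}=O(e^{-2\nu N})$, which proves the first part of (\ref{decay}). Now $\dot P/\dot Q=(s+o(1))/(1+o(1))$, and l'H\^opital's rule gives the second part.

If $s$ is bounded, the first form of (\ref{acc}) becomes
\begin{equation}\label{q}
\frac{\ddot a}{ah^2}=(1-x)\left[3(1-s)(1+x)-2\right]+O(e^{-2\nu N}).
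\end{equation}
Under (A), $s$ is bounded and the right-hand side has a positive lower limit.

It remains to treat (B$'$). Here $x^-\to0$ and $\limsup x\leq1/3$. Thus $S/F\leq e^{-2N+o(N)}$ by (\ref{Sineq}), and $F\leq e^{2N/3+o(N)}$. Since $F\to\infty$, there are arbitrarily late times at which $P\geq0$. After such a time,
$$\frac{dP}{dN}\geq-\frac{a^3FS}{3h}\geq-e^{N+o(N)}\frac{F^{1/2}}{h}.$$
The last factor is non-decreasing, so $P\geq-e^{N+o(N)}F^{1/2}/h$. This is the same as $hX\geq-Fe^{-2N+o(N)}$. As $0<H<2h$, the second form of (\ref{acc}) yields
$$F\ddot a/a\geq f_0/6-F^2e^{-2N+o(N)}\geq f_0/6-e^{-2N/3+o(N)},$$
which is eventually positive.
\end{proof}

Theorem \ref{bianchi} contains the conclusions of Theorems 4 and 8 of \cite{MacNay}.

For convex $f$ no assumption on $r_+$ is necessary. Suppose that $f''>0$, $\Lambda>0$, and $R>0$ for large $F$. Then either $f$ is eventually positive, or it stays bounded while $RF-f\to\infty$. In both cases $r_+\leq0$, so (f2) implies (B).

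The following examples satisfy (f1), (f2), (f3) and (A) or (B) on a suitable range $F>F_*$.
\begin{itemize}
\item $f=R^n$ with $n>2$, for which $s=(n-2)/(3n-3)$. Here $h$ grows exponentially in $N$, so $\tau_+=\int dN/h$ is finite.
\item $f=R^2\log R$, for which $s=1/(3+3\log R)$.
\item $f=R-\mu R^{-n}$ \cite{carroll}, with $\mu>0$ and $n>(\sqrt3-1)/2$. Here $F\to\infty$ as $R\to0^+$, and $r\to1/(n+1)$.
\end{itemize}

\subsection{The conditions are optimal}

Since $f$ is eventually of one sign, either $r_+\leq0$ or $r_-\geq0$. Under (f2), the first case is covered by (B). The next theorem settles all the remaining pairs $(r_-,r_+)$.

\begin{theorem}\label{sharp}
Let $0\leq r_-\leq r_+<\sqrt3-1$ and $(2-r_+)(4+r_-)\leq6$. There is a function $f$ with these limits, satisfying (f1), (f2) and (f3), such that every solution as in Theorem \ref{bianchi} has $\tau_+=\infty$ and has $\ddot a<0$ at arbitrarily late times. These solutions include all flat isotropic vacuum solutions with $H>0$ and $\dot F>0$ initially.
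\end{theorem}

\begin{proof}
Write $u=\ln F$. Choose a smooth function $r(u)\in(0,1)$ which, for each large integer $n$ in turn, behaves as follows.
\begin{enumerate}
\item It equals $r_-+n^{-2}$ on an interval of length $n$.
\item It increases to $r_++n^{-1}$ on an interval of length $n^{-2}$.
\item It decreases to $r_-+(n+1)^{-2}$, so slowly that $dr/du>-r(1-r)$.
\end{enumerate}
Take $r$ constant before the first of these intervals. Define $\Lambda>0$ by (\ref{slope}), and set $R=2(1-r)\Lambda$ and $f=-2rF\Lambda$. Then
$$\frac{dR}{du}=-2\Lambda\left[\frac{dr}{du}+r(1-r)\right]<0,\qquad \frac{df}{du}=F\frac{dR}{du}.$$
So $f$ is a smooth function of $R$ with $f'=F$ and $f''<0$. It has the prescribed $\Lambda$ and $r$, and it satisfies (f1), (f2) and (f3).

For a solution as in Theorem \ref{bianchi}, we eventually have $1/4\leq x\leq\kappa$. By (\ref{xeq}) and (\ref{decay}),
$$\frac{dx}{du}=\frac{3(1-x^2)}{2x}(s-x)+O(e^{-\nu u}).$$
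The $n$th interval of constancy begins at some $u\geq n-C$, so $x-s=O(e^{-cn})$ at its end. At the following maximum of $r$ we therefore have $x=s_-+O(n^{-2})$ and $s=s_++1/(3n)$. At this point
$$3(1-s)(1+x)-2\leq-\frac{1+s_-}{n}+O(n^{-2}),$$
while the error in (\ref{q}) is $O(e^{-cn})$. Hence $\ddot a<0$ there for large $n$. Since $\Lambda$ is decreasing, $h$ is bounded, and so $\tau_+=\infty$.

Finally, a flat isotropic vacuum solution obeys $dx/dN=3(1-x^2)(s-x)$. If $0<x(0)<1$, it exists for all $N$ with $x\geq\min(x(0),1/3)$, and thus $F\to\infty$.
\end{proof}

\begin{rmk}
The choice $r_-=0$ and $1/2\leq r_+<\sqrt3-1$ shows that the constant in (B) is optimal, and gives a counterexample to Theorem 5 of \cite{MacNay}. The argument there is that the values of $\dot H+H^2$ in the two frames differ by a quantity tending to zero. This does not determine the sign when both values tend to zero.
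\end{rmk}

\section{Solutions with matter and without symmetry}

\subsection{The $f(R)$-Vlasov system with $F$ as time}

We now take the matter to be a collisionless gas of particles of unit mass. It is described by a function $\Phi\geq0$ of position and of the frame components $\pi_i$ of the momentum. With $\pi^0=(1+|\pi|^2)^{1/2}$ and $v_i=\pi_i/\pi^0$, the equations are
\begin{equation}\label{vlasov}
(e_0+v_ie_i)\Phi-(k_{ij}\pi_j+\gamma_{jli}v_j\pi_l)\partial_{\pi_i}\Phi=0,\qquad T_{\alpha\beta}=\int\Phi\,\frac{\pi_\alpha\pi_\beta}{\pi^0}\,d^3\pi .
\end{equation}
This matter has $0\leq p\leq\rho/3$. The vacuum case $\Phi=0$ is included.

The initial manifold $\Sigma$ carries a fixed frame $Z_1,Z_2,Z_3$ of bounded geometry. By this we mean that the frame is orthonormal for a complete metric with positive injectivity radius, and that its commutator coefficients have bounded derivatives of all orders. Lie groups and closed orientable three-manifolds admit such frames. Initial data are assumed smooth with bounded derivatives, with a uniformly non-degenerate metric, with $F$ in a compact subset of $(F_*,\infty)$, and with bounded momenta.

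We use the standard local theory: existence on a slab whose size depends only on bounds for the data, uniqueness up to isometry, finite speed of propagation, and continuous dependence on the data. To see that it applies, use wave coordinates for $Fg$. Then (\ref{FE}) becomes a diagonal system of quasilinear wave equations for $Fg$ and $\ln F$, whose sources contain only undifferentiated moments of $\Phi$. The coefficients of the Vlasov equation contain at most first derivatives of these unknowns. The gauge condition propagates because $\nabla^\alpha T_{\alpha\beta}=0$. This is the structure of the Einstein-Vlasov-scalar field system, and the usual iteration \cite{CB,Rin13}, with one more derivative on the wave unknowns than on $\Phi$, is unaffected by the extra smooth factors depending on $F$.

Suppose for now that $F$ is equal to a constant $F_0$ on $\Sigma$. Given $x_0\in(0,1)$ and $a_0\geq1$, define functions of $t\geq0$, with initial values $F_0$, $x_0$ and $a_0$, by
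\begin{equation}\label{ref}
(\ln\bar F)_t=2x,\qquad x_t=3(1-x^2)\left(s(\bar F)-x\right),\qquad(\ln\bar a)_t=1-x .
\end{equation}
Put $\bar h^2=\Lambda(\bar F)/(3-3x^2)$. Then $\omega:=\bar h_t/\bar h=x-3x^2$. By (\ref{hom}), these functions describe a flat isotropic vacuum solution with $dt=\bar h\,d\tau$, which we call the reference solution. Until Section 4.3, $x$ denotes the function $x(t)$.

On the inhomogeneous space-time we \emph{define} $t$ by $F=\bar F(t)$, and we transport the points of $\Sigma$ along $e_0$. Then
\begin{equation}\label{frame}
\bar h^{-1}e_0=(1+\alpha_0)\partial_t,\qquad \bar h^{-1}e_i=\alpha_i\partial_t+E_i^AZ_A,
\end{equation}
where
$$\alpha_0=\frac wx,\qquad w=\frac X{\bar h}-x,\qquad\alpha_i=\frac{\gamma_{4i4}}{2x\bar h}.$$
The components $e_i^A=\bar hE_i^A$ satisfy $e_0e_i^A=-k_{ij}e_j^A$.

Following \cite{FS}, we use the constraints (\ref{con}) to modify (\ref{keq}) and (\ref{geq}). By (\ref{ric}), their principal parts can be brought into the form
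\begin{gather*}
e_0k_{IJ}+e_M\gamma_{(IJ)M}-e_{(I}\gamma_{|M|J)M}+\delta_{IJ}e_L\gamma_{MLM},\\
e_0\gamma_{IJL}-e_Jk_{LI}+e_Lk_{JI}-\delta_{IL}(e_Mk_{MJ}-e_J\theta)+\delta_{IJ}(e_Mk_{ML}-e_L\theta).
\end{gather*}
Pair these with $k^*_{IJ}$ and $\frac12\gamma^*_{IJL}$, which have the symmetries of $k$ and $\gamma$. The spatial symbol is then $B_\xi(k^*,\gamma)+B_\xi(k,\gamma^*)$, where
$$B_\xi(k,\gamma)=\xi_Mk_{IJ}\gamma_{IJM}-\xi_Ik_{IJ}\gamma_{MJM}+k_{II}\,\xi_L\gamma_{MLM}.$$
So the symbol is symmetric for the norm $|k|^2+\frac12|\gamma|^2$. All $e_4$-derivatives vanish. Hence $\mathbf u=(k,\gamma,e_i^A)$ satisfies
$$e_0\mathbf u+C^ie_i\mathbf u=\mathcal Q(\mathbf u,\mathbf u)+\Lambda(c_1+sc_2)+F^{-1}\mathcal L(T_{\alpha\beta}).$$
Here the $C^i$ are constant symmetric matrices and $c_1,c_2$ are constant vectors. The map $\mathcal Q$ is symmetric bilinear and $\mathcal L$ is linear, both with constant coefficients. We use this system only to estimate true solutions, so the constraints and the unmodified equations remain available.

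Let $\bar{\mathbf u}=(\mathrm{diag}(1-x,1-x,1-x,2x),0,0)$, and define
$$U=\frac{\mathbf u}{\bar h}-\bar{\mathbf u},\qquad q=\bar a\pi,\qquad\chi=\frac{\Phi}{\bar F\bar a^3\bar h^2},\qquad W=(U,\chi).$$
Since $\Lambda$ and $s$ depend only on $t$, they cancel exactly when the equation for the reference solution is subtracted. With $A^0=1+\alpha_0+\alpha_iC^i$ and $\Delta=1+\alpha_0+v_i\alpha_i$, we obtain
\begin{align}
A^0\partial_tU+C^iE_i^AZ_AU={}&-(A^0-1)(\bar{\mathbf u}_t+\omega\bar{\mathbf u})-\omega A^0U\nonumber\\
&+2\mathcal Q(\bar{\mathbf u},U)+\mathcal Q(U,U)+\mathcal M\chi,\label{Ueq}\\
\partial_t\chi+\Delta^{-1}v_iE_i^AZ_A\chi+G_i\partial_{q_i}\chi={}&-(3+x-6x^2)\chi,\label{chieq}
\end{align}
where
$$\mathcal M\chi=\mathcal L\left(\int\chi\frac{\pi_\alpha\pi_\beta}{\pi^0}d^3q\right),\qquad G_i=(1-x)q_i-\frac{k_{ij}q_j+\gamma_{jli}v_jq_l}{\bar h\Delta}.$$
Both $E_i^A$ and $G_i$ vanish at $U=0$. Since $v=q/(\bar a^2+|q|^2)^{1/2}$ and $\bar a\geq1$, all $q$-derivatives of $v$ are uniformly bounded.

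We write $\|W\|_\ell$ for the supremum, over unit balls $B\subset\Sigma$, of the $H^\ell$ norm of $U$ on $B$ plus that of $\chi$ on $B\times\mathbb R^3$. Derivatives are taken with $Z_A$ and $\partial_q$. The norm $\|\cdot\|_5$ is an algebra norm and controls the $C^1$ norm.

\subsection{Small data}

We say that a solution \emph{isotropizes} if the following hold. Its future, beyond some level set of $F$, is foliated by Cauchy hypersurfaces of constant $F$, with $F\to\infty$. This region is covered by a geodesic congruence $e_0$ with $H>0$. Finally, $\sigma^2/H^2$, ${}^{(3)}\!R/H^2$ and $\rho/(FH^2)$ tend to zero uniformly as $F\to\infty$.

We say that it also \emph{accelerates} if
$$\mathcal T_{ij}=e_0k_{ij}+k_{il}k_{lj}$$
is positive definite at every point where $F$ is sufficiently large. This tensor gives the relative acceleration of neighbouring geodesics. In an isotropic model it is $(\ddot a/a)\delta_{ij}$.

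\begin{theorem}\label{small}
Let $0<s_*<1/\sqrt3$ and $q_*>0$, and put $\lambda=\min(1-3s_*^2,1-s_*)$. There are integers $\ell,n$ and numbers $\delta,\varepsilon>0$, depending only on $s_*$, $q_*$ and the bounds on the geometry of $(\Sigma,Z)$, with the following property. Suppose that $0<m\leq x_0\leq s_*$ and
\begin{equation}\label{sbound}
m(F/F_0)^{-\delta}\leq s\leq s_*\qquad\text{for }F\geq F_0 .
\end{equation}
Consider data with $F=F_0$, with $\chi$ supported in $|q|\leq q_*$, and with $\|W(0)\|_\ell\leq\varepsilon m^n$. Then the solution exists for all $t\geq0$, satisfies $\|W\|_5\leq e^{-\lambda t/2}$, and isotropizes. If (A) or (B) holds, it accelerates.
\end{theorem}

\begin{proof}
\emph{Step 1: the reference solution.} By (\ref{ref}), $x$ always moves towards $s$. Together with (\ref{sbound}) and $\bar F\leq F_0e^{2t}$, this gives
$$0<x\leq s_*,\qquad 1/x\leq Y:=m^{-1}e^{2\delta t},\qquad\bar F\to\infty .$$
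Also $|x_t|\leq3$ and $x_t/x\geq-3$. Thus $|x_t|/x\leq x_t/x+6$, and
\begin{equation}\label{int}
\int_0^t\frac{|x_t|}{x}\,dt\leq6t+\ln\frac1m .
\end{equation}

\emph{Step 2: the bootstrap assumption.} Put $d=\varepsilon m^n$, and suppose that on some interval $[0,t_1)$
\begin{equation}\label{boot}
\|W\|_5\leq d^{1/2}e^{-\lambda t/2}.
\end{equation}
Below, $c$ is a constant independent of $\ell$, while $C$ and the exponent $b\geq1$ may depend on $\ell$. None of them depends on $f$, $F_0$, $a_0$, $m$, $\delta$, $n$ or $\varepsilon$. We shall fix $\ell$ in terms of $c$ and $\lambda$. We then require $2b\delta\leq\lambda/12$ and $n\geq\max(2c,2b+2)$, and finally take $\varepsilon$ small. With these choices,
\begin{equation}\label{sm}
Y^b\|W\|_5\leq\varepsilon^{1/2}e^{-\lambda t/3}.
\end{equation}
In particular $\alpha_0$ and $\alpha_i$ are small. So $A^0$ and $\Delta$ are close to $1$, and the level sets of $t$ are spacelike. Since $|G|\leq CY|U||q|$, the support of $\chi$ stays in $|q|\leq2q_*$.

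\emph{Step 3: the high-order estimate.} Multiply (\ref{Ueq}) by $(A^0)^{-1}$. The linear parts of the resulting equation and of (\ref{chieq}) contain no derivatives other than $\partial_t$. Their coefficients do not depend on the point of $\Sigma$, and are bounded by $c(1+|x_t|/x)$ because $|\omega|\leq x$. The linear coefficient in (\ref{chieq}) is also independent of $q$. Hence the linear terms commute with the derivatives in our norms.

All other terms are at least quadratic in $W$. They are built from smooth functions of $U$, $U/x$ and $q$, whose derivatives up to order $\ell+1$ in $(U,q)$ are bounded by $CY^b$. The equations also give $|\partial_tA^0|\leq CY^b\|W\|_5$.

For $y\in\Sigma$, let $\zeta_y$ be a cut-off equal to $1$ on the unit ball about $y$ and supported in the ball of radius 2. Define
$$\mathcal E_y=\sum_{|\mu|\leq\ell}\int\zeta_y^2\langle A^0Z^\mu U,Z^\mu U\rangle+\sum_{|\mu|+|\mu'|\leq\ell}\iint\zeta_y^2\,|Z^\mu\partial_q^{\mu'}\chi|^2 .$$
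Then $\sup_y\mathcal E_y$ is equivalent to $\|W\|_\ell^2$. We differentiate in time, integrate the symmetric principal terms by parts, and use the Moser product and commutator estimates. Any derivative of $\zeta_y$ comes with a factor $E_i^A$. The result is
$$\frac{d\mathcal E_y}{dt}\leq c\left(1+\frac{|x_t|}{x}\right)\mathcal E_y+CY^b\|W\|_5\|W\|_\ell^2 .$$
Integrate, take the supremum over $y$, and apply Gronwall's inequality with (\ref{int}) and (\ref{sm}). This gives
$$\|W\|_\ell\leq Cd\,m^{-c}e^{7ct}\leq Cd^{1/2}e^{7ct}.$$

Now fix $\ell>6$ so that $\vartheta=1/(\ell-5)$ satisfies $\vartheta(7c+\lambda/2)\leq\lambda/8$. By interpolation,
$$\|W\|_6\leq C\|W\|_5^{1-\vartheta}\|W\|_\ell^\vartheta\leq Cd^{1/2}e^{-3\lambda t/8}.$$
Consider a term which is at least quadratic in $W$ and its first derivatives, with coefficients bounded by a fixed power of $Y$. Time derivatives can be eliminated using (\ref{Ueq}). The $\|\cdot\|_5$ norm of such a term is therefore at most
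\begin{equation}\label{err}
CY^b\|W\|_6^2\leq C\beta(t),\qquad\beta(t):=m^{-b}d\,e^{-2\lambda t/3}.
\end{equation}

\emph{Step 4: the low-order estimate.} Write $\approx$ for equality up to terms whose $\|\cdot\|_5$ norm is at most $C\beta$. Suppose that $\partial_t\psi+\mu(t)\psi\approx0$, where $\mu\geq\lambda$ and $\|\psi(0)\|_5\leq Cd/m$. Integration at each fixed point then gives $\psi\approx0$. We apply this observation to each unknown in turn.

First, (\ref{chieq}) gives $\partial_t\chi+(3+x-6x^2)\chi\approx0$, and the coefficient exceeds $1$. So $\chi\approx0$, and all matter terms can be dropped from now on.

Next, let $\hat\sigma_{ij}=\sigma_{ij}/\bar h$. The equation for $e_i^A$, the commutator $[e_0,e_i]$ applied to $t$, and the trace-free part of the $ij$ components of (\ref{keq}) give
\begin{gather*}
\partial_tE_i^A+(1-3x^2)E_i^A\approx0,\qquad\partial_t\alpha_i+(1-x)\alpha_i\approx0,\\
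\partial_t\hat\sigma_{ij}+3(1-x^2)\hat\sigma_{ij}\approx0 .
\end{gather*}
Here $\mathsf R_{IJ}/\bar h^2$ is quadratic, by (\ref{ric}) and (\ref{frame}). Hence $E_i^A$, $\alpha_i$ and $\hat\sigma_{ij}$ are all $\approx0$.

For $\Gamma_{ijl}=\gamma_{ijl}/\bar h$, the isotropic part of $k$ cancels from the connection terms on the right of (\ref{geq}). This leaves
$$\partial_t\Gamma_{ijl}+(1-3x^2)\Gamma_{ijl}\approx\left(\omega(1-x)-x_t\right)(\alpha_j\delta_{li}-\alpha_l\delta_{ji})\approx0 ,$$
so $\Gamma_{ijl}\approx0$.

Finally, let $\eta=H/\bar h-(1-x)$. The first constraint in (\ref{con}) gives $\eta\approx-(1-x)w$. The $44$ component of (\ref{keq}) is
$$\left(1+\frac wx\right)(\partial_t+\omega)(x+w)+(3-x+3\eta+2w)(x+w)\approx3s(1-x^2).$$
Subtracting (\ref{ref}) and eliminating $\eta$, we find $\partial_tw+(x_t/x+3-3x^2)w\approx0$. Therefore
$$\partial_t(xw)+3(1-x^2)\,xw\approx0 ,$$
and $xw\approx0$. It follows that $\|w\|_5+\|\eta\|_5\leq CY\beta$.

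We have now estimated every component of $W$, and
$$\|W\|_5\leq CY\beta\leq Cm^{-b-1}d\,e^{-\lambda t/2}\leq C\varepsilon^{1/2}d^{1/2}e^{-\lambda t/2}.$$
For small $\varepsilon$ this improves (\ref{boot}).

\emph{Step 5: global existence.} Suppose that $t_1<\infty$. The energy inequality of Step 3 holds at every order, with constants depending on the order, so all derivatives of $W$ are bounded on $[0,t_1)$. The matrix $e_i^A$ solves a linear ordinary differential equation with bounded coefficients, so it remains uniformly invertible. The solution therefore extends smoothly to $t=t_1$ and induces admissible data there. The local theory continues it further. The gauge continues too, since the gradient of $F$ is uniformly timelike. By continuity, the solution exists and satisfies (\ref{boot}) for all $t\geq0$.

Causal curves have bounded coordinate speed, so the level sets of $t$ are Cauchy hypersurfaces. Since $F\to\infty$, the solution has no further extension to the future. Isotropization now follows from (\ref{boot}), (\ref{err}) and $H/\bar h=1-x+\eta$.

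\emph{Step 6: acceleration.} By (\ref{5D}) and (\ref{keq}),
$$\bar h^{-2}\mathcal T_{ij}=(1-x)\left[3(1-s)(1+x)-2\right]\delta_{ij}+O(e^{-\lambda t/2}).$$
Under (A), the bracket has a positive lower limit, by Theorem \ref{bianchi} applied to the reference solution. Under (B$'$), it eventually satisfies
$$(1-3s)+3(1-s)x\geq2x\geq2me^{-2\delta t},$$
which dominates the error. In both cases $\mathcal T_{ij}$ is eventually positive definite.
\end{proof}

\subsection{Large data}

The smallness required in Theorem \ref{small} is a fixed power of the lower bound $m$, whereas the decay in Theorem \ref{bianchi} is a fixed power of $1/F$. Condition (f3) allows the two results to be combined. The initial value of $F$ need no longer be constant.

\begin{theorem}\label{large}
Assume (f1), (f2) and (f3). The following solutions of the $f(R)$-Vlasov system isotropize, and they accelerate if (A) or (B) holds.
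\begin{enumerate}
\item[(a)] Take any data of Bianchi type I--VIII on a Lie group, with $H>0$ and $X>0$, and fix a bound on the momenta. The conclusion holds for all data obeying this bound which are sufficiently close to the given data, uniformly and in finitely many left-invariant and momentum derivatives.
\item[(b)] Let $(\Sigma,g_0)$ be any closed orientable Riemannian three-manifold with a global orthonormal frame. Take a family of data with metrics $\Omega^2g_0$, where $\Omega\geq1$ is constant, and with a common bound on the momenta. Suppose that $k_{ij}$, $F$, $X$ and $\Phi$, expressed in the rescaled frame, converge smoothly as $\Omega\to\infty$ to limits with $F>F_*$, $H>0$ and $X>0$. The conclusion holds for all sufficiently large $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (b), the limits at each $y\in\Sigma$ satisfy the constraints of Bianchi type I. In both cases we therefore have a compact family of homogeneous data, which in case (a) has a single member. We first show that all its members satisfy the hypotheses of Theorem \ref{small} on a common level set $F=F_0$.

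\emph{Step 1: $F\to\infty$.} Since $s>0$ and $m_2\geq0$, equation (\ref{PQ}) shows that $X$ remains positive. Suppose that $F$ were bounded. Then $\Lambda$, $s$ and $h$ would lie between positive constants, because $3h^2\geq\Lambda$ and $hF^{-1/2}$ is non-increasing. The constraint would bound $k$. On finite time intervals this bounds the frame, its inverse, the momenta and the derivatives of $\Phi$, so $\tau_+=\infty$. But then $\dot P\geq c\dot Q$ and $Q\to\infty$, which gives $\liminf X>0$. This is a contradiction, and so Theorem \ref{bianchi} applies.

The bounds $x\leq\kappa$ and
\begin{equation}\label{unif}
S/\Lambda+(ah)^{-2}\leq CF^{-\nu}
\end{equation}
hold uniformly over the family for large $F$. Indeed, the solutions depend continuously on the data up to a fixed level beyond which $s\leq\kappa'$. After that, the constants in the proof of Theorem \ref{bianchi} depend only on $f$ and on bounds at this level.

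For large $F$ we have $\Lambda\geq h^2$, and (\ref{xeq}) gives $dx/dN\geq s-3x$. By (f3), for every $\delta'>0$ there is thus a $c_{\delta'}>0$ such that, for large $F$,
\begin{equation}\label{xlow}
\min(x,s)\geq c_{\delta'}F^{-\delta'}.
\end{equation}

\emph{Step 2: comparison at equal values of $F$.} Put $z=-\ln(1-x^2)$. By (\ref{xeq}) and (\ref{unif}),
$$\frac{dz}{d\ln F}=3(s-x)+O(F^{-\nu}).$$
For two members of the family, $s$ cancels from the difference of these equations. Since $0<dz/dx\leq\sqrt3$, the difference $z_1-z_2$ is damped at a rate of at least $\sqrt3>\nu$. Therefore
$$|x_1-x_2|^2\leq|z_1-z_2|\leq CF^{-\nu}.$$
By (\ref{xlow}), the derivative
$$\frac{d\ln(a_1/a_2)}{d\ln F}=\frac{x_2-x_1}{2x_1x_2}$$
is integrable in $\ln F$. Hence the ratios $a_1/a_2$ are uniformly bounded.

\emph{Step 3: the frame and the matter.} Let $Z_A$ be the initial orthonormal frame. By (\ref{decay}), $|\sigma|$ and $1/a$ are uniformly integrable in $\tau$. The matrix $ae_i^A$ satisfies $\partial_\tau(ae_i^A)=-\sigma_{ij}\,ae_j^A$, so it is bounded together with its inverse. Consequently $e_i^A$ and $\gamma_{ijl}$ are $O(1/a)$.

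In the variable $q=a\pi$, equation (\ref{vlasov}) reads
$$\partial_\tau\Phi=(\sigma_{ij}q_j+\gamma_{jli}v_jq_l)\partial_{q_i}\Phi .$$
The coefficients are $O((|\sigma|+1/a)|q|)$, and their $q$-derivatives are $O(|\sigma|+1/a)$ on bounded sets. So the $q$-support of $\Phi$ and all its $q$-derivatives remain uniformly bounded.

\emph{Step 4: smallness.} Let $x_0$ and $a_0$ be the values of $x$ and $a$ at $F=F_0$ for one chosen member of the family. By Steps 2 and 3, there is a $q_*$, independent of $F_0$, such that every member has $a_0|\pi|\leq q_*-1$ on this level set. Take $s_*=\kappa$, and let $\ell,n,\delta,\varepsilon$ be given by Theorem \ref{small}. In case (b) these can be chosen independently of $\Omega$, since the rescaled frames have uniformly bounded geometry.

The constraint, (\ref{unif}) and Step 2 give $h/\bar h=1+O(F_0^{-\nu/2})$. Combining this with Steps 1--3, we find that every member satisfies
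$$\|W(0)\|_\ell\leq CF_0^{-\nu/2}.$$
Choose $\delta'\leq\delta$ with $n\delta'<\nu/2$, and put $m=c_{\delta'}F_0^{-\delta'}$. By (\ref{xlow}), we have $x_0\geq m$ and (\ref{sbound}) holds. Now fix $F_0$ so large that $CF_0^{-\nu/2}\leq\frac12\varepsilon m^n$.

\emph{Step 5: removing the symmetry.} In the homogeneous solutions, the region between a ball of fixed radius in the initial surface and the level set $F=F_0$ depends only on the data in a larger ball of fixed radius. On every such ball the inhomogeneous data are as close as we wish, in any given number of derivatives, to a member of the family. In case (a) this is the hypothesis. In case (b) it holds for large $\Omega$, uniformly in the centre of the ball, because each derivative along the rescaled frame carries a factor $1/\Omega$.

By continuous dependence, the normal geodesics reach the level set $F=F_0$ transversally. This level set is spacelike, and the data induced on it are as close as we wish to the homogeneous ones. By uniqueness, the local pieces form a single Cauchy hypersurface, which the normal geodesics identify with $\Sigma$.

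We restart the frame there, taking $e_0$ normal and orthonormalizing the projections of the $e_i$. The resulting data have $|q|\leq q_*$ on the support of $\chi$ and satisfy $\|W(0)\|_\ell\leq\varepsilon m^n$. Theorem \ref{small} completes the proof.
\end{proof}

Part (a) also applies to compact quotients, by lifting the data to the group.

Data for part (b) are easy to construct. Choose \emph{any} metric $g_0$ and \emph{any} smooth functions $k_{ij}=k_{ji}$, $F>F_*$ and $X>0$ on $\Sigma$ with
$$H>0,\qquad3H^2+6HX>\Lambda+\sigma^2 .$$
Let $\Phi=\varphi(|\pi|^2)(A+B_i\pi_i)$, where $\varphi\geq0$ is a fixed non-zero bump function on $[0,\infty)$. The constraints (\ref{con}) determine the functions $A$ and $B_i$ algebraically. As $\Omega\to\infty$, $A$ has a positive limit and $B_i=O(1/\Omega)$, so $\Phi\geq0$ for large $\Omega$. The initial shear, matter density and variation of $F$ can therefore all be arbitrarily large.

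\section{Conclusions}

We have studied solutions of $f(R)$ theory along which $f'(R)\to\infty$. Bianchi I--VIII solutions with ordinary matter isotropize throughout the range $r_+<\sqrt3-1$. For decreasing potentials in this range, Theorems \ref{bianchi} and \ref{sharp} determine exactly which pairs $(r_-,r_+)$ guarantee acceleration of the physical metric. The best condition involving $r_+$ alone is $r_+<1/2$. For collisionless matter, and under (f3), isotropization and acceleration persist without symmetry, both near the homogeneous solutions and for long-wavelength data of arbitrary amplitude.

We have not considered solutions which settle at a finite value of $f'(R)$, and we do not know whether (f3) can be removed from Theorem \ref{large}.

\begin{thebibliography}{99}

\bibitem{carroll} S. M. Carroll, V. Duvvuri, M. Trodden and M. S. Turner. Is cosmic speed-up due to new gravitational physics? \emph{Phys. Rev. D} 70:043528, 2004.

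\bibitem{Wald} R. M. Wald. Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant. \emph{Phys. Rev. D} 28:2118, 1983.

\bibitem{KM} Y. Kitada and K. Maeda. Cosmic no-hair theorem in homogeneous spacetimes I. Bianchi models. \emph{Class. Quantum Grav.} 10:703, 1993.

\bibitem{posmin} A. D. Rendall. Accelerated cosmological expansion due to a scalar field whose potential has a positive lower bound. \emph{Class. Quantum Grav.} 21:2445, 2004.

\bibitem{slowroll} A. D. Rendall. Intermediate inflation and the slow-roll approximation. \emph{Class. Quantum Grav.} 22:1655, 2005.

\bibitem{Lee} H. Lee. The Einstein-Vlasov system with a scalar field. arXiv:gr-qc/0404007.

\bibitem{Bieli} R. Bieli. Coupled quintessence and curvature-assisted acceleration. arXiv:gr-qc/0606113.

\bibitem{MacNay} L. MacNay. Dynamics of solutions of $f(R)$ theory. arXiv:0810.3558.

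\bibitem{Bahamonde} S. Bahamonde, S. D. Odintsov, V. K. Oikonomou and P. V. Tretyakov. Deceleration versus acceleration universe in different frames of $F(R)$ gravity. arXiv:1701.02381.

\bibitem{ALM} A. Alho, M. Lima and F. C. Mena. Dynamics of quadratic $f(R)$ cosmology with a perfect fluid: Jordan and Einstein frames. arXiv:2603.09667.

\bibitem{CS} G. Chattopadhyay and S. Sengupta. Phase space analysis of $f(R)$ cosmologies: revisiting attractor-to-GR. arXiv:2601.01395.

\bibitem{Rin08} H. Ringstr\"om. Future stability of the Einstein-non-linear scalar field system. \emph{Invent. Math.} 173:123, 2008.

\bibitem{Rin13} H. Ringstr\"om. \emph{On the Topology and Future Stability of the Universe}. Oxford University Press, 2013.

\bibitem{AMV} A. Alho, F. C. Mena and J. A. Valiente Kroon. The Einstein-Friedrich-nonlinear scalar field system and the stability of scalar field cosmologies. arXiv:1006.3778.

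\bibitem{HR} J. M. Heinzle and A. D. Rendall. Power-law inflation in spacetimes without symmetry. \emph{Commun. Math. Phys.} 269:1, 2007.

\bibitem{Rin09} H. Ringstr\"om. Power law inflation. \emph{Commun. Math. Phys.} 290:155, 2009.

\bibitem{Bernhardt} L. Bernhardt. Future stability of solutions of the Einstein-nonlinear scalar field system with decelerated expansion. arXiv:2508.15303.

\bibitem{LI} X. Luo and J. Isenberg. Power law inflation with electromagnetism. \emph{Ann. Phys.} 334:420, 2013.

\bibitem{FS} G. Fournodavlos and J. Smulevici. The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary. arXiv:2006.01498.

\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck. Stable big bang formation for Einstein's equations: the complete sub-critical regime. \emph{J. Amer. Math. Soc.} 36:827, 2023.

\bibitem{BO} F. Beyer and T. A. Oliynyk. Localized big bang stability for the Einstein-scalar field equations. \emph{Arch. Ration. Mech. Anal.} 248:3, 2024.

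\bibitem{CB} Y. Choquet-Bruhat. Probl\`eme de Cauchy pour le syst\`eme int\'egro-diff\'erentiel d'Einstein-Liouville. \emph{Ann. Inst. Fourier} 21:181, 1971.

\end{thebibliography}

\end{document}
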